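\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Vars}{\mathcal V}
\newcommand{\hgt}{\mathtt{height}}
\newcommand{\Top}{\mathtt{top}}

\title{A Short Proof of Decidability of Termination for\\
Right-Shallow Right-Linear Rules\\ Modulo Permutative Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bargu\~n\'o, Godoy, Huntingford and Tiwari proved that one can decide
termination and innermost termination of a right-shallow right-linear term
rewrite system (TRS) modulo a permutative theory. We give a short,
self-contained proof that works on the given rules, with no flattening,
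markings or minimal infinite derivations. It has two parts: (a) a descent
argument bounds the height of the terms reachable from a terminating term,
and (b) if all terms in an explicit finite set terminate, then an additive
weight proves that every term terminates. The weight also shows that
derivation lengths are linear in the size of the starting term. A small
change to it gives the companion result on innermost termination of shallow
TRS.
\end{abstract}

\section{Introduction}

\noindent Whether a term rewrite system (TRS) terminates depends on the
evaluation strategy and on the equations that may be used between steps.
For example, the system
$$
\{f(a,b)\to f(b,a),\; a\to b\}
$$
terminates, but its first rule can be repeated forever if $f$ is commutative.
Under the innermost strategy it terminates even modulo commutativity: the
first rule is blocked, because its argument $a$ is reducible. Commutativity
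is the basic example of a permutative theory.

Termination is undecidable in general, and decidable for ground
TRS~\cite{HL78}. Decision procedures were later found for right-ground
TRS~\cite{Der81}, for right-linear monadic TRS~\cite{Sal91}, for mixtures of
right-ground, collapsing and shallow right-linear rules~\cite{GT05}, and for
all right-shallow right-linear TRS~\cite{GHT07}. The main theorem of
Bargu\~n\'o, Godoy, Huntingford and Tiwari~\cite[Section~6]{BGHT10} states
that, for the last class, termination and innermost termination are decidable
modulo any permutative theory. Left-hand sides may be deep and non-linear.

Their proof first changes the signature and flattens the rules. It then marks
the positions of all terms in a derivation and establishes four invariants of
these markings. Finally, it selects a minimal infinite derivation, transforms
a tail of it, and shows that infinitely many non-equational steps survive.
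We prove the same theorem with three lemmas, each of which examines a single
rewrite step. The paper is organized as follows:
\begin{enumerate}[(1)]
\item In Section~\ref{sec-right-shallow}, we decide termination from a given
term for right-shallow TRS. One lemma on the greatest reachable height takes
the place of the markings.
\item In Section~\ref{sec-linear}, we prove the main theorem
(Theorem~\ref{thm-main}). Certain positions of a term receive weights in an
interval $[K,2K)$, so that any two of them outweigh any one. The total weight
proves termination, and gives a linear bound on derivation lengths.
\item In Section~\ref{sec-innermost}, which is not needed for the main
theorem, we adapt the weight to decide innermost termination of shallow TRS
modulo permutative theories. This is the remaining decidability theorem
of~\cite{BGHT10}.
\end{enumerate}

Several ideas are taken from~\cite{GHT07,BGHT10}: the reduction to finitely
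many starting terms, the height bound and the search based on it, the counting
of positions whose subterms do not come from the ground parts of the rules,
and the replacement of such subterms by an irreducible placeholder. Our
contributions are the descent proof of the height bound and the merging of the
last two ideas into one decreasing number. Letting the weight of a symbol
depend on an abstraction of its arguments is in the spirit of Zantema's
semantic labelling~\cite{Zan95}.

Two other approaches concern rewriting without equations. Uchiyama, Sakai and
Sakabe~\cite{USS10}, building on~\cite{WS06}, analyze how arguments propagate
along dependency chains. They restrict only the dependency pairs, and we do not
treat that larger class. Dershowitz's theorem on forward closures~\cite{Der81},
recently reproved and formalized in~\cite{THLW26}, restricts the starting terms
for any right-linear TRS, but to a set that is infinite in general. We use
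none of these results.

\section{Preliminaries}\label{sec-prelim}

\noindent Our notation mostly follows~\cite{BN98}. Terms are built from
variables and a finite signature. The \emph{arguments} of $f(t_1,\ldots,t_m)$
are $t_1,\ldots,t_m$. We write $\Vars(t)$ for the set of variables of $t$ and
$|t|$ for its number of positions. Variables and constants have height $0$.
A term is \emph{linear} if no variable is repeated in it, and \emph{shallow}
if each of its arguments is a variable or a ground term. In particular,
variables are shallow.

In a \emph{rule} $l\to r$, the term $l$ is not a variable and
$\Vars(r)\subseteq\Vars(l)$. A TRS is a finite set of rules. It is
\emph{right-shallow} (\emph{right-linear}) if its right-hand sides are shallow
(linear), and \emph{shallow} if both sides of each rule are shallow.
A \emph{permutative theory} is a TRS that is closed under reversing rules and
whose rules $l\to r$ have linear sides with $\Vars(l)=\Vars(r)$ and
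$\hgt(l)=\hgt(r)\le 1$. Such a TRS is shallow and right-linear.

Throughout, $R$ is a TRS, $E$ is a permutative theory, and $G$ is the finite
set of all ground subterms of the left- and right-hand sides of $R\cup E$.
Rewriting with $E$ preserves the height and the variables of a term, so each
$E$-equivalence class is finite and computable. A term is a \emph{normal form}
if no member of its class is reducible by $R$. This property is decidable.
It holds for variables and passes to subterms.

A \emph{step} $s\to t$ replaces a subterm $\sigma(l)$ of $s$ by $\sigma(r)$,
where $\sigma$ is a substitution and $l\to r$ is a rule of $R$ (an
\emph{$R$-step}, of \emph{cost} $1$) or of $E$ (an \emph{$E$-step}, of cost
$0$). We call $t$ a \emph{successor} of $s$. In the \emph{innermost} case, an
$R$-step is allowed only if all arguments of $\sigma(l)$ are normal forms,
while $E$-steps remain unrestricted. A term \emph{terminates} if no derivation
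from it has infinitely many $R$-steps, and $R/E$ is \emph{(innermost)
terminating} if every term terminates. These are the notions of~\cite{BGHT10}.

We fix one of the two cases, general or innermost, and read all steps
accordingly. In either case, a term has a finite, computable set of
successors, and its steps below the root are exactly those obtained by making
a step in one argument.

If $s$ terminates, apply K\"onig's lemma to the finitely branching relation
``some $E$-steps, then one $R$-step''. It shows that only finitely many terms
are reachable from $s$, and that there is a largest number $d(s)$ of $R$-steps
in a derivation from $s$. A step $s\to t$ of cost $c$ then satisfies
$d(s)\ge d(t)+c$.

\section{Right-Shallow TRS}\label{sec-right-shallow}

\noindent In this section $R$ is right-shallow, and we decide whether a given
term terminates. Consider the greatest reachable height
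$$
H(s):=\sup\{\hgt(t)\mid s\to^*t\}\in\mathbb N\cup\{\infty\}.
$$
Directly from the definition,
\begin{equation}\label{eq-H}
H(s)\ge H(t)\ \text{ if } s\to t,
\qquad
H(s)\ge H(v)+1\ \text{ if $v$ is an argument of $s$.}
\end{equation}

\begin{lemma}\label{lemma-descent}
If $H(s)=k+1$ with $k\in\mathbb N$, then $H(v)=k$ for some term $v$ that is an
argument of $s$ or belongs to $G$.
\end{lemma}

\begin{proof}
Take a shortest derivation from $s$ to a term $t$ having an argument $v$ with
$H(v)\ge k$. There is one, because $s$ reaches a term of height $k+1$.
By~\eqref{eq-H}, $k+1\ge H(t)\ge H(v)+1$, so $H(v)=k$. If the derivation is
empty, we are done.

Otherwise, let $u\to t$ be its last step. All arguments of $u$ have $H<k$, so
by~\eqref{eq-H} the term $v$ is neither a successor nor a subterm of any of
them. Hence the step is at the root, say $u=\sigma(l)$ and $t=\sigma(r)$, and
$v$ is not a subterm of $\sigma(x)$ for any $x\in\Vars(r)$. Since $r$ is
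shallow, $v$ must be a ground argument of $r$. Thus $v\in G$.
\end{proof}

\begin{cor}\label{cor-height}
If $s$ terminates, then $H(s)\le\hgt(s)+|G|$. If moreover $s\in G$, then
$H(s)<|G|$.
\end{cor}

\begin{proof}
As $H(s)$ is finite, iterating Lemma~\ref{lemma-descent} from $s$ gives a
sequence of $H(s)+1$ distinct terms, with $H$-values $H(s),\ldots,1,0$. It
passes from term to argument as long as it is outside $G$. Once in $G$ it
stays there, since $G$ is closed under subterms. So at most $\hgt(s)+1$ of its
terms lie outside $G$, and none does if $s\in G$.
\end{proof}

\begin{thm}\label{thm-given}
Given a right-shallow TRS $R$, a permutative theory $E$ and a term $s$, one can
decide whether $s$ terminates, in both the general and the innermost case.
\end{thm}

\begin{proof}
Generate the terms reachable from $s$. If one has height greater than
$\hgt(s)+|G|$, then $s$ does not terminate, by Corollary~\ref{cor-height}.
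Otherwise the generation ends with a finite graph, since steps introduce no new
variables. Then $s$ terminates if and only if no $R$-step lies on a cycle of
this graph.
\end{proof}

\section{Termination and Innermost Termination of Right-Shallow Right-Linear TRS}
\label{sec-linear}

\noindent In this section we show that it suffices to test finitely many terms.
Fix a variable $z$ and let
$$
B:=\{t\mid \Vars(t)\subseteq\{z\},\ \hgt(t)\le|G|+1\}.
$$
This set is finite. It contains $G$, because a term of height $h$ has at least
$h+1$ distinct subterms. Up to and including Corollary~\ref{cor-linear}, we
assume that \emph{$R$ is right-shallow and all terms of $B$ terminate}, and we
fix an integer $K$ with $K>d(u)$ for all $u\in B$.

Call a term $t$ \emph{small} if it is ground and $H(t)\le|G|$, and \emph{large}
otherwise. Small terms belong to $B$. Their subterms and successors are small
by~\eqref{eq-H}, and all terms of $G$ are small by Corollary~\ref{cor-height}.

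\begin{defi}
Let $\widehat t:=t$ if $t$ is small, and $\widehat t:=z$ if $t$ is large.
Define $\Top(t)\in B$ by
$$
\Top(f(t_1,\ldots,t_m)):=f(\widehat{t_1},\ldots,\widehat{t_m})\quad(m\ge0),
\qquad \Top(x):=z\ \text{ for variables $x$.}
$$
A position of $t$ that holds a large subterm $u$ has \emph{weight}
$K+d(\Top(u))$, a number in $[K,2K)$. All other positions have weight $0$.
Let $w(t)$ be the total weight of the positions of $t$, and let $A(t)$ be the
total weight of those below the root. Thus $A(t)$ is the sum of $w$ over the
arguments of $t$, and $w(t)=0$ if $t$ is small.
\end{defi}

\begin{example}
Let $R=\{g(x)\to f(x),\ f(f(x))\to g(x)\}$ and $E=\emptyset$, over the
signature $\{f,g\}$. Then $B=\{z,f(z),g(z)\}$, where $d$ takes the values
$0,0,1$. With $K=2$, each $f$ weighs $2$ and each $g$ weighs $3$. The first
rule lowers the weight of a position. The second trades two positions for one,
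and $2+2>3$.
\end{example}

The next lemma says that $\Top$ preserves a root step that does not look
inside a large argument.

\begin{lemma}\label{lemma-top}
Let $s=\sigma(l)\to\sigma(r)=t$ be a step at the root, where $r$ is not a
variable. If $\sigma(u)$ is small for every non-variable argument $u$ of $l$,
then $\Top(s)\to\Top(t)$ is a step with the same rule.
\end{lemma}

\begin{proof}
Put $\tau(x):=\widehat{\sigma(x)}$. We claim that
$\widehat{\sigma(u)}=\tau(u)$ for every argument $u$ of $l$ or $r$. If $u$ is a
variable, this is the definition. Otherwise $\sigma(u)$ is small, by hypothesis
or because $u\in G$. Then its subterms $\sigma(x)$, $x\in\Vars(u)$, are small,
and both sides equal $\sigma(u)$. Hence $\Top(s)=\tau(l)$ and
$\Top(t)=\tau(r)$. The innermost condition is preserved, since each argument of
$\Top(s)$ is an argument of $s$ or the normal form $z$.
\end{proof}

\begin{lemma}\label{lemma-weight}
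Suppose that $R$ is also right-linear. If $s$ is large and $s\to t$ has cost
$c$, then $w(s)\ge w(t)+c$.
\end{lemma}

\begin{proof}
We use induction on the height of $s$. If $t$ is small or a proper subterm of
$s$, then $w(s)\ge w(t)+K$ and we are done. Otherwise
$$
w(s)-w(t)=\bigl(d(\Top(s))-d(\Top(t))\bigr)+\bigl(A(s)-A(t)\bigr).
$$
The first bracket is at least $1-K$, so any one of the following suffices:
\begin{enumerate}[(i)]
\item $A(s)\ge A(t)+K$;
\item $A(s)\ge A(t)$, and $\Top(s)\to\Top(t)$ is a step of cost $c$;
\item $A(s)\ge A(t)+c$, and $\Top(s)=\Top(t)$.
\end{enumerate}

Suppose that the step rewrites an argument $s_i$ of $s$ to $t_i$. If $s_i$ is
small, then so is $t_i$, and (ii) holds. If $s_i$ is large and $t_i$ is small,
then (i) holds. If both are large, then (iii) holds by induction.

Suppose now that the step is at the root, $s=\sigma(l)$ and $t=\sigma(r)$.
Here $r$ is not a variable, since $t$ is not a proper subterm of $s$. The
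arguments of $r$ are pairwise distinct variables and members of $G$, so
$$
A(t)=\sum_{x\in\Vars(r)}w(\sigma(x)).
$$
Choose one occurrence in $l$ of each $x\in\Vars(r)$. This selects disjoint
proper subterms of $s$ of total weight $A(t)$, so $A(s)\ge A(t)$. If
$\sigma(u)$ is large for some non-variable argument $u$ of $l$, then the
position of $u$ lies outside the selected subterms and adds at least $K$ to
$A(s)$. This gives (i). Otherwise Lemma~\ref{lemma-top} gives (ii).
\end{proof}

\begin{cor}\label{cor-linear}
If $R$ is also right-linear, then every derivation from a term $s$ has fewer
than $3K|s|$ steps with $R$.
\end{cor}

\begin{proof}
The steps from large terms form an initial segment of the derivation. By
Lemma~\ref{lemma-weight}, their total cost is at most $w(s)<2K|s|$. The rest of
the derivation, if any, starts from a small term and so costs less than $K$.
\end{proof}

The main result now follows.

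\begin{thm}\label{thm-main}
Given a right-shallow right-linear TRS $R$ and a permutative theory $E$, one
can decide whether $R/E$ is terminating and whether it is innermost
terminating.
\end{thm}

\begin{proof}
By Corollary~\ref{cor-linear}, all terms terminate if and only if those of the
finite, computable set $B$ do. Test each of these with
Theorem~\ref{thm-given}.
\end{proof}

\noindent{\em Remark:} The procedure explores only terms of height at most
$2|G|+1$ in the single variable $z$. There are at most doubly exponentially
many of them, each of at most exponential size. Hence it runs in doubly
exponential time, which is the bound of~\cite{BGHT10}, although $B$ is in
general larger than the set of flat starting terms used there.

\section{Innermost Termination of Shallow TRS}\label{sec-innermost}

\noindent In this section $R$ is shallow, possibly not right-linear, and
rewriting is innermost. An $R$-step can now duplicate subterms, but only normal
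forms, so we give these no weight.

Assume that all terms of $B$ terminate. We keep $K$, the small terms, $\Top$
and Lemma~\ref{lemma-top}, none of which relies on right-linearity. Call a term
\emph{active} if it is large and not a normal form. A normal form admits only
$E$-steps, and they lead to normal forms. Hence subterms and successors of
inactive terms are inactive. Define $w'$ and $A'$ like $w$ and $A$, but summing
only over the positions that hold active subterms.

\begin{lemma}\label{lemma-innermost}
If $s$ is active and $s\to t$ has cost $c$, then $w'(s)\ge w'(t)+c$.
\end{lemma}

\begin{proof}
We use induction on the height of $s$. If $t$ is inactive or a proper subterm
of $s$, then $w'(s)\ge w'(t)+K$. Otherwise, as in Lemma~\ref{lemma-weight}, it
suffices to verify (i), (ii) or (iii) with $A'$ in place of $A$.

Suppose that the step rewrites an argument $s_i$ to $t_i$. If $s_i$ is small,
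then (ii) holds. If $s_i$ is active, then (i) holds when $t_i$ is small, and
(iii) holds by induction when $t_i$ is large. If $s_i$ is a large normal form,
then the step uses $E$ and $t_i$ is a normal form. Moreover $t_i$ is large,
because $t_i\to s_i$ by the symmetry of $E$. So (iii) holds with $c=0$.

Suppose that the step applies $l\to r$ at the root. Then $r$ is not a variable
and the non-variable arguments of $l$ lie in $G$, so Lemma~\ref{lemma-top}
applies. For (ii) it remains to see that $A'(s)\ge A'(t)$. For an $E$-step,
this follows from the linearity of $r$, as in Lemma~\ref{lemma-weight}. For an
$R$-step, each argument of $t$ lies in $G$ or is a proper subterm of $s$. It is
therefore small or a normal form, and $A'(t)=0$.
\end{proof}

\begin{thm}
Given a shallow TRS $R$ and a permutative theory $E$, one can decide whether
$R/E$ is innermost terminating.
\end{thm}

\begin{proof}
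Test the terms of $B$ with Theorem~\ref{thm-given}. If one fails to terminate,
the answer is no. Otherwise it is yes. Indeed, in a derivation from any term
$s$, the steps from active terms cost at most $w'(s)$ in total, by
Lemma~\ref{lemma-innermost}. The rest starts from a small term or a normal
form, and costs less than $K$.
\end{proof}

\section{Conclusions}

\noindent All the decidability theorems of~\cite{BGHT10} follow from a descent
on reachable heights and an additive weight. The weight also shows that a
terminating right-shallow right-linear TRS makes only linearly many steps from
a term, and that the same holds modulo permutative theories and for innermost
rewriting. We have not revisited the hardness and undecidability results
of~\cite{BGHT10}. In particular, our proof does not narrow the gap between
their PSPACE lower bound and the doubly exponential upper bound.

\end{document}
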